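\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Weyl chambers and $L_p$-cohomology]{Weyl chambers and the vanishing of $L_p$-cohomology below the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58A12; Secondary 53C35, 22E41}

\begin{document}

\begin{abstract}
We write down a homotopy operator for the de Rham complex of a symmetric space of noncompact type, valid in degrees below the rank and bounded on $L_p$. This gives a short proof, with no case analysis, of Stern's vanishing theorem for simple groups and $1<p\leq 2$. The argument applies unchanged to semisimple groups and all $1<p<\infty$, and so also reproves the conjecture of Gromov recently settled by Bader, Bader, Bader, and Sauer.
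\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$. On a complete Riemannian manifold $X$, write $C_p^k(X)$ for the space of $k$-forms $f$ such that $f$ and its distributional derivative $df$ both lie in $L_p$. The closed forms, the exact forms, and the $L_p$-cohomology are
$$Z_p^k(X):=C_p^k(X)\cap\ker d,\qquad B_p^k(X):=dC_p^{k-1}(X),$$
$$H_p^k(X):=Z_p^k(X)/B_p^k(X).$$
No closure is taken. Thus $H_p^k(X)=0$ means that every closed $k$-form in $L_p$ has a primitive in $L_p$.

From now on $X=G/K$ is a symmetric space of noncompact type. Here $G$ is a connected semisimple Lie group with finite center, $K$ is a maximal compact subgroup, and $r:=\operatorname{rank}_{\IR}(G)$. Gromov \cite[p.~253]{Gro93} conjectured that $H_p^k(X)=0$ whenever $k<r$. Partial results were obtained by Bourdon and R\'emy \cite{BR20} and by L\'opez Neumann \cite{LN26}, among others.

Stern \cite{Ste25} proved the conjecture for $G$ simple and $1<p\leq 2$. His proof uses nonlinear Hodge theory and a root inequality which is checked through the classification of simple groups. At $p=2$ it also needs Borel's theorem on $L_2$-harmonic forms \cite{Bor85}, and a separate Bochner estimate for two families of groups. Bader, Bader, Bader, and Sauer \cite[Corollary 1.19]{BBBS26} then obtained the full conjecture from much more general vanishing theorems for group cohomology. They argue by induction over Levi subgroups, using the opposition complex and a measurable homological algebra developed for that purpose.

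Our aim is to replace these arguments by a formula for the primitive. One can produce primitives by integrating along the geodesic rays asymptotic to a point at infinity, but this operation need not be bounded on $L_p$. It becomes bounded after averaging against the Poisson kernel, at the price of an error term coming from the derivative of the kernel. We cancel this error by integrating over a two dimensional face of a Weyl chamber, cancel the new error with a three dimensional face, and so on. The last error involves $r$ interior products, and therefore vanishes on forms of degree less than $r$.

Section 2 introduces the integrals over faces. In Section 3 we average them and prove the homotopy formula. Section 4 shows that the averages are bounded on $L_p$. In Section 5 we deduce the following theorem and discuss the sources of the method. Beyond calculus, we use only the basic structure theory of symmetric spaces, as found in \cite{Hel78}.

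\begin{theorem}\label{main}
For every $1<p<\infty$ and every $k<\operatorname{rank}_{\IR}(G)$, we have $H_p^k(G/K)=0$. Moreover, $B_p^r(G/K)$ is closed in $L_p$.
\end{theorem}

Stern's theorem is the first assertion for $G$ simple and $p\leq 2$.

\section{Integration over the faces of a Weyl chamber}

Let $o\in X$ be the point fixed by $K$, and let $G=NAK$ be an Iwasawa decomposition. Denote the Lie algebras of $G,N,A$ by $\fg,\fn,\fa$. Set $S:=NA$, and $a_Y:=\exp Y$ for $Y\in\fa$. The map $(n,Y)\mapsto na_Yo$ identifies $N\times\fa$ with $X$. In these coordinates the metric and volume are
\begin{align}\label{metric}
g_X=|dY|^2+\sum_\beta e^{-2\beta(Y)}(\omega^\beta)^2,\qquad dv=e^{-2\rho(Y)}\,dn\,dY.
\end{align}
Here $\beta$ runs over the positive restricted roots, repeated according to multiplicity, the $\omega^\beta$ form a left invariant coframe on $N$, and $2\rho:=\sum_\beta\beta$.

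Let $\alpha_1,\ldots,\alpha_r$ be the simple roots and $Y_1,\ldots,Y_r$ the dual basis of $\fa$. Then $2\rho=\sum_ic_i\alpha_i$ with all $c_i>0$. For $J\subset\{1,\ldots,r\}$, let
$$F_J:=\Big\{\sum_{j\in J}s_jY_j:s_j\geq 0\Big\},$$
with the measure $dY=\prod_{j\in J}ds_j$ (a unit mass at $0$ if $J$ is empty). These are the faces of the closed Weyl chamber $F:=F_{\{1,\ldots,r\}}$. Define functions $t_i$ and $P$ on $X$, and maps $\phi_Z:X\to X$ for $Z\in\fa$, by
$$t_i(na_Yo):=\alpha_i(Y),\qquad P(na_Yo):=e^{2\rho(Y)},\qquad \phi_Z(na_Yo):=na_{Y+Z}o.$$
The function $P$ is the Poisson kernel. It satisfies
\begin{align}\label{poisson}
dP=P\sum_ic_i\,dt_i,\qquad P(na_Yx)=e^{2\rho(Y)}P(x).
\end{align}
The action of $S$ preserves each $dt_i$ and commutes with each $\phi_Z$.

\begin{lemma}\label{flow}
For $Y\in F$, the map $\phi_Y$ is $1$-Lipschitz, and it commutes with every $w\in K$ such that $\operatorname{Ad}(w)Y=Y$.
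\end{lemma}

\begin{proof}
The first claim follows from \eqref{metric}, since $\beta(Y)\geq0$ for all $\beta$. Write $x=go$ with $g\in S$. Then $s\mapsto\phi_{sY}(x)=ga_{sY}o$, $s\geq0$, is a geodesic starting at $x$. By the first claim it stays a bounded distance from $a_{sY}o$. As $w$ fixes $a_{sY}o$, the same is true of $s\mapsto w\phi_{sY}(w^{-1}x)$. The distance between these two geodesics is convex in $s$, because $X$ is simply connected and nonpositively curved. It is bounded and vanishes at $s=0$, so it vanishes identically.
\end{proof}

Let $\mathcal D$ be the space of smooth forms on whose support all the $t_i$ are bounded above. It contains the space $\Omega_c$ of smooth compactly supported forms. Let $\iota_i$ be the interior product with $\partial/\partial t_i$, the generator of the flow $\phi_{sY_i}$. For $f\in\mathcal D$, set
\begin{align}
e_if:=c_i\,dt_i\wedge f,\qquad h_if:=-\int_0^\infty\iota_i\,\phi_{sY_i}^*f\,ds.
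\end{align}
On any compact subset of $X$ the integrand is zero for large $s$. The operators $e_i$ and $h_i$ preserve $\mathcal D$ and commute with $S$. Cartan's formula $(d\iota_i+\iota_id)\phi_{sY_i}^*=\frac{d}{ds}\phi_{sY_i}^*$ gives the first of the relations
\begin{align}\label{relations}
dh_i+h_id=1,\qquad de_i+e_id=0,\qquad e_ie_j+e_je_i=0,
\end{align}
and the other two are immediate.

For $I,J\subset\{1,\ldots,r\}$, a \emph{monomial of type $(I,J)$} is an operator $M=\prod_{i\in I}e_i\prod_{j\in J}h_j$, with each product taken in any order. Since the flows commute,
\begin{align}\label{monomial}
Mf=c\,dt_I\wedge\iota_J\int_{F_J}\phi_Y^*f\,dY,
\end{align}
where $c$ is a constant, $dt_I:=\bigwedge_{i\in I}dt_i$, and $\iota_J:=\prod_{j\in J}\iota_j$.

\section{The homotopy formula}

Let $G$ act on forms by $gf:=(g^{-1})^*f$, and let $du$ be the Haar probability measure on $K$. If $M$ is a polynomial in $d$ and the $e_i$ and $h_i$, define its \emph{average} by
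\begin{align}\label{average}
\av{M}f:=\int_Ku\big(P\cdot M(u^{-1}f)\big)\,du,\qquad f\in\Omega_c.
\end{align}
The forms $u^{-1}f$ are supported in a common compact set, so the integrand is smooth on $K\times X$. Differentiating under the integral and using \eqref{poisson}, we get
\begin{align}\label{leibniz}
d\av{M}+\av{M}d=\Big\langle dM+Md+\sum_ie_iM\Big\rangle.
\end{align}
Since $K$ fixes $o$ and $P(o)=1$, we also have
\begin{align}\label{origin}
(\av{M}f)(o)=\int_K(uMu^{-1}f)(o)\,du.
\end{align}

\begin{lemma}\label{equivariant}
Every average $\av{M}$ commutes with $G$, and $\av{1}=1$. In particular, $\int_KP(ux)\,du=1$ for all $x\in X$.
\end{lemma}

\begin{proof}
If a continuous function $\Phi$ on $G$ satisfies $\Phi(gna_Y)=e^{-2\rho(Y)}\Phi(g)$, then
$$\int_K\Phi(gu)\,du=\int_K\Phi(u)\,du\qquad\text{for all }g\in G.$$
This standard identity is the change of variables formula on the compact manifold $G/S\cong K$. Indeed, $na_Y$ acts on $\fg/(\fn+\fa)$ with determinant $e^{-2\rho(Y)}$, so $\Phi$ defines a density on $G/S$.

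Apply the identity, at each point of $X$, to $\Phi(g):=g(P\cdot M(g^{-1}f))$. The hypothesis holds by \eqref{poisson}, because $M$ commutes with $S$. The conclusion reads $g\av{M}g^{-1}f=\av{M}f$. Finally, $\av{1}f$ agrees with $f$ at $o$ for every $f$, by \eqref{origin}, and hence everywhere by equivariance.
\end{proof}

The next lemma supplies all the cancellation we need.

\begin{lemma}\label{reflection}
If $M$ is a monomial of type $(I,J)$ and $I\not\subset J$, then $\av{M}=0$.
\end{lemma}

\begin{proof}
Choose $i\in I\setminus J$, and choose $w\in K$ which normalizes $\fa$ and acts on it as the reflection in $\ker\alpha_i$. We examine the effect of $w$ on each factor of \eqref{monomial} at the point $o$.

Since $i\notin J$, the reflection fixes $F_J$ pointwise. So $w$ commutes with $\phi_Y$ for $Y\in F_J$, by Lemma \ref{flow}. For $j\in J$ it also fixes the vector $Y_j\in\fa\subset T_oX$, which is the value of $\partial/\partial t_j$ at $o$.

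By \eqref{metric}, $dt_l(o)$ is the composite of $\alpha_l$ with the orthogonal projection $T_oX\to\fa$, and this projection commutes with $w$. The reflection negates $\alpha_i$ and changes every other $\alpha_l$ by a multiple of $\alpha_i$. Since $i\in I$, it follows that $w$ negates $dt_I(o)$.

Hence $(wMw^{-1}f)(o)=-(Mf)(o)$ for all $f\in\Omega_c$. The substitution $u\mapsto uw$ therefore reverses the sign of the integral \eqref{origin}, which must be zero. By Lemma \ref{equivariant}, $\av{M}=0$.
\end{proof}

Our homotopy operator is
\begin{align}\label{Q}
Q:=\av{h_1+e_1h_2h_1+e_1e_2h_3h_2h_1+\cdots+e_1\cdots e_{r-1}h_r\cdots h_1}.
\end{align}

\begin{proposition}\label{homotopy}
If $f\in\Omega_c$ has degree $k<r$, then $f=dQf+Qdf$.
\end{proposition}

\begin{proof}
Set $U_j:=e_1\cdots e_jh_j\cdots h_1$, with $U_0:=1$, and let $V_j:=e_1\cdots e_{j-1}h_j\cdots h_1$ be the $j$th summand in \eqref{Q}. Moving $d$ across $V_j$ by means of \eqref{relations} gives
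$$dV_j+V_jd=\sum_{i=1}^j(-1)^{i-1}e_1\cdots e_{j-1}\,h_j\cdots\widehat{h_i}\cdots h_1,$$
where the hat marks an omitted factor. A term with $i<j$ contains $e_i$ but not $h_i$, so its average is zero by Lemma \ref{reflection}. The term with $i=j$ is $(-1)^{j-1}U_{j-1}$.

Next consider $e_iV_j$. For $i<j$ it is zero, since $e_i$ is repeated. For $i>j$ its average is zero by Lemma \ref{reflection}. For $i=j$ it equals $(-1)^{j-1}U_j$. Thus \eqref{leibniz} becomes
$$d\av{V_j}+\av{V_j}d=(-1)^{j-1}\big(\av{U_{j-1}}+\av{U_j}\big).$$
The sum over $j$ telescopes to
$$dQ+Qd=1+(-1)^{r-1}\av{U_r}.$$
Each $h_i$ lowers degree by one, so $U_r$ annihilates forms of degree less than $r$.
\end{proof}

\section{\texorpdfstring{$L_p$}{Lp} estimates}

To bound $Q$ we need one scalar inequality. It is a weak form of Harish-Chandra's estimates for spherical functions \cite{HC58}, and we include a proof.

\begin{lemma}\label{decay}
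For each $1<p<\infty$ there are $C,\delta>0$ such that
$$\int_KP(ua_Yo)^{1/p}\,du\leq Ce^{-\delta\rho(Y)}\qquad\text{for all }Y\in F.$$
\end{lemma}

\begin{proof}
Let $m:=\dim\fn$ and let $\theta$ be the Cartan involution. The Killing form and $\theta$ determine an inner product on $\Lambda^m\fg$ for which $K$ acts orthogonally and $A$ acts symmetrically. Let $v_+$ and $v_-$ be unit vectors spanning $\Lambda^m\fn$ and $\Lambda^m\theta\fn$. Then $N$ fixes $v_+$, and $a_Yv_\pm=e^{\pm2\rho(Y)}v_\pm$. Consequently $P(go)^{-1}=|g^{-1}v_+|$ for all $g\in G$, and
$$P(ua_Yo)^{-1}\geq|(a_{-Y}u^{-1}v_+,v_-)|=e^{2\rho(Y)}|q(u)|,\qquad q(u):=(v_+,uv_-).$$

The function $q$ is real analytic on the connected group $K$. It is not identically zero, since it equals $\pm1$ at a representative of the longest element of the Weyl group. By Weierstrass preparation, in suitable local coordinates $q$ is a nonvanishing function times a monic polynomial $\prod_{\nu=1}^l(x_1-z_\nu)$, whose complex roots depend on the remaining coordinates. If $\epsilon l<1$, H\"older's inequality bounds $\int_{-1}^1\prod_\nu|x_1-z_\nu|^{-\epsilon}dx_1$ independently of the roots. As $K$ is compact, $|q|^{-\epsilon}$ is therefore integrable for some $0<\epsilon<1/p$.

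Write $1/p=\lambda\epsilon+(1-\lambda)$ with $0<\lambda<1$. Since $\int_KP(ua_Yo)\,du=1$, H\"older's inequality gives
\[
\int_KP(ua_Yo)^{1/p}du\leq\Big(\int_KP(ua_Yo)^\epsilon du\Big)^\lambda\leq e^{-2\lambda\epsilon\rho(Y)}\Big(\int_K|q|^{-\epsilon}du\Big)^\lambda.\qedhere
\]
\end{proof}

\begin{proposition}\label{bounded}
The average of any monomial extends from $\Omega_c$ to a bounded operator on $L_p$ forms, for every $1<p<\infty$. Hence so does $Q$.
\end{proposition}

\begin{proof}
Let $M$ have type $(I,J)$. As $\phi_Y$ is $1$-Lipschitz for $Y\in F_J$, \eqref{monomial} gives $|Mf|(o)\leq C\int_{F_J}|f|(a_Yo)\,dY$. By \eqref{origin} and equivariance,
\begin{align}\label{pointwise}
|\av{M}f|(go)\leq C\int_{F_J}\int_K|f|(gua_Yo)\,du\,dY\qquad\text{for all }g\in G.
\end{align}
Let $g$ range over $S$, with the measure $dg$ which corresponds to $dv$ under $g\mapsto go$. For $y=n'a_Zo$, the map $go\mapsto gy$ is given in coordinates by $(n,Y)\mapsto(na_Yn'a_{-Y},Y+Z)$. It preserves $dn\,dY$, because $N$ is unimodular. So \eqref{metric} yields
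$$\int_S|f|^p(gy)\,dg=P(y)\,\|f\|_{L_p}^p.$$
Applying Minkowski's integral inequality to \eqref{pointwise}, we obtain
$$\|\av{M}f\|_{L_p}\leq C\|f\|_{L_p}\int_{F_J}\int_KP(ua_Yo)^{1/p}\,du\,dY.$$
The double integral is finite by Lemma \ref{decay}, since $2\rho(\sum_js_jY_j)=\sum_jc_js_j$ and every $c_j$ is positive.
\end{proof}

\section{Vanishing below the rank}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in C_p^k(X)$ with $k<r$. Choose $f_m\in\Omega_c$ with $f_m\to f$ and $df_m\to df$ in $L_p$. (Multiply $f$ by an exhausting sequence of cutoff functions with uniformly bounded gradients, and convolve with an approximate identity on $G$.) By Proposition \ref{homotopy}, $dQf_m=f_m-Qdf_m$. By Proposition \ref{bounded}, $Qf_m\to Qf$ and $Qdf_m\to Qdf$ in $L_p$. Hence $Qf\in C_p^{k-1}(X)$ and
\begin{align}\label{final}
f=dQf+Qdf.
\end{align}
If $df=0$, this says $f=dQf$, where $Qf=0$ when $k=0$. Thus $H_p^k(X)=0$.

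Applying $d$ to \eqref{final} with $k=r-1$ shows that $z=dQz$ for all $z\in B_p^r(X)$. Since $Q$ is bounded, this identity of distributions passes to $L_p$ limits. So $B_p^r(X)$ is closed.
\end{proof}

\begin{remark}
The construction of $L_p$ primitives by integration along a flow is due to Pansu \cite{Pan08}, and was developed in higher rank by Bourdon and R\'emy \cite{BR23,BR25}. Stern's estimates \cite[Section 8]{Ste25} are an infinitesimal counterpart, applied to the flow in the direction of the highest root. A single flow gives vanishing when it contracts the $L_p$ norms of forms of degrees $k-1$ and $k$, and this can fail already for $p=2$. For $SL_3(\IR)$, for example, $\rho$ is a root, and \eqref{metric} shows that every $\phi_Y^*$ preserves the $L_2$ norm of any function times $\omega^\rho$. In Proposition \ref{bounded} the decay comes from the average over $K$, which is why no inequality relating $p$, $k$, and the roots is needed.
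\end{remark}

\begin{remark}
Several other ingredients have earlier sources. The maps $\phi_Y$ are the geodesic action of Borel and Serre \cite{BS73}. The average \eqref{average} is akin to the Poisson transforms of differential forms studied by Gaillard and Harrach; see \cite{Har16}. The sign change in Lemma \ref{reflection} is analogous to the one behind Klingler's volume cocycle on a Euclidean building \cite{Kli03}. The passage from \eqref{pointwise} to a spherical function is Herz's majorization argument \cite{Her70}. Averages over $K$ of negative powers of a norm, as in Lemma \ref{decay}, are familiar from work of Eskin, Margulis, and Mozes \cite{EMM98}. What we believe to be new is the operator \eqref{Q} and its homotopy formula.
\end{remark}

\begin{thebibliography}{BBBS26}

\bibitem[BBBS26]{BBBS26}
Saar Bader, Shaked Bader, Uri Bader, and Roman Sauer, \emph{Fixed point properties and cohomology of Banach representations of arithmetic groups}, arXiv:2609.24951 (2026).

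\bibitem[Bor85]{Bor85}
A. Borel, \emph{The $L^2$-cohomology of negatively curved Riemannian symmetric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 95--105.

\bibitem[BS73]{BS73}
A. Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem[BR20]{BR20}
M. Bourdon and B. R\'emy, \emph{Quasi-isometric invariance of continuous group $L^p$-cohomology, and first applications to vanishings}, Ann. H. Lebesgue \textbf{3} (2020), 1291--1326.

\bibitem[BR23]{BR23}
M. Bourdon and B. R\'emy, \emph{Non-vanishing for group $L^p$-cohomology of solvable and semisimple Lie groups}, J. \'Ec. polytech. Math. \textbf{10} (2023), 771--814.

\bibitem[BR25]{BR25}
M. Bourdon and B. R\'emy, \emph{$L^p$-cohomology for higher-rank spaces and groups: critical exponents and rigidity}, Geom. Topol. \textbf{29} (2025), 4799--4839.

\bibitem[EMM98]{EMM98}
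A. Eskin, G. Margulis, and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. (2) \textbf{147} (1998), 93--141.

\bibitem[Gro93]{Gro93}
M. Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric Group Theory, Vol.~2, London Math. Soc. Lecture Note Ser. \textbf{182}, Cambridge Univ. Press, 1993.

\bibitem[HC58]{HC58}
Harish-Chandra, \emph{Spherical functions on a semisimple Lie group, I}, Amer. J. Math. \textbf{80} (1958), 241--310.

\bibitem[Har16]{Har16}
C. Harrach, \emph{Poisson transforms for differential forms}, arXiv:1604.00297 (2016).

\bibitem[Hel78]{Hel78}
S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem[Her70]{Her70}
C. Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 491--493.

\bibitem[Kli03]{Kli03}
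B. Klingler, \emph{Volumes des repr\'esentations sur un corps local}, Geom. Funct. Anal. \textbf{13} (2003), 1120--1160.

\bibitem[LN26]{LN26}
A. L\'opez Neumann, \emph{Vanishing of the second $L^p$-cohomology group for most semisimple groups of rank at least $3$}, Ann. Inst. Fourier, published online 2026; arXiv:2302.09307.

\bibitem[Pan08]{Pan08}
P. Pansu, \emph{Cohomologie $L^p$ et pincement}, Comment. Math. Helv. \textbf{83} (2008), 327--357.

\bibitem[Ste25]{Ste25}
M. Stern, \emph{$L_p$-cohomology and the geometry of $p$-harmonic forms}, Contemp. Math. \textbf{816}, Amer. Math. Soc., 2025, 151--170.

\end{thebibliography}

\end{document}
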